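\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amssymb, amsfonts, amsthm, amsmath}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\ch}{ch}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}

\title{A sharp capacity bound for target percolation and the type of critical random walks in random environment on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

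\begin{document}

\maketitle

\begin{abstract}
In a target percolation the vertices of a tree carry i.i.d.\ labels, and a ray is open if its sequence of labels lies in a prescribed set. We prove that, for every tree and every target, the probability that an open ray exists is at most $8$ times the capacity of the tree in the gauge given by the one-ray probabilities. The constant $8$ is optimal. We deduce that a random walk in a random environment with centered logarithms of finite positive variance is transient precisely when the tree has positive capacity in the gauge $n^{-1/2}$. This answers questions left open by Pemantle and Peres \cite{PP95}. We also give an exact transience criterion in a second critical regime. It involves an energy, in general not quadratic, which is determined by the tail of a perpetuity.
\end{abstract}

\section{Introduction}

Let $\Gamma$ be an infinite, locally finite tree with root $o$ and without leaves, and let $(A_u)_{u\neq o}$ be independent copies of a random variable $A$ with values in $(0,\infty)$. Write $|u|$ for the generation of a vertex $u$, $u_k$ for its ancestor in generation $k$, and $\Gamma_n$ for the $n$th generation. Give the edge between $u$ and its parent the conductance $A_{u_1}\cdots A_{u_{|u|}}$. The walk which chooses edges with probabilities proportional to their conductances is the {\it random walk in random environment} (RWRE) on $\Gamma$. Along a ray $\xi=(\xi_0,\xi_1,\ldots)$ issued from $o$ the resistances add up to
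\begin{equation}\label{eq:ray}
\sum_{k\geq 1}A_{\xi_1}^{-1}\cdots A_{\xi_k}^{-1}.
\end{equation}
This is a {\it perpetuity}, that is, a series of the form $\sum_k M_1\cdots M_{k-1}Q_k$. We shall use this word even when the pairs $(M_k,Q_k)$ are not i.i.d.

Lyons and Pemantle \cite{LP92} proved that the RWRE is a.s.\ transient if the product of $\min_{0\leq t\leq 1}\E A^t$ and the branching number of $\Gamma$ exceeds $1$, and a.s.\ recurrent if the product is less than $1$. The critical case was taken up by Pemantle and Peres \cite{PP95}. For $\log A$ centered with finite positive variance, they showed that positive capacity in the gauge $n^{-1/2}$ implies transience, and that zero Hausdorff measure in this gauge implies recurrence. They closed the gap for spherically symmetric trees satisfying a growth condition. Their main tool was a dependent percolation, called target percolation, for which they obtained a capacity upper bound on spherically symmetric trees. Whether that bound and the transience criterion extend to all trees was left open, see also the survey \cite{Pem95}. To the best of our knowledge neither question has been answered. The later articles \cite{CHK19,CKS20} locate the critical parameters of related walks on trees of polynomial growth.

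Our approach comes from the link between additive martingales and perpetuities, which goes back to \cite{Lyons97} and was developed in \cite{AI09}. Under the size-biased law, the conditional mean of such a martingale given the spine is a perpetuity. Iksanov and Mallein \cite{IM19} used this for branching L\'evy processes: they reduced uniform integrability of the martingale to finiteness of the perpetuity, and its $p$th moment to the $(p-1)$st moment of the perpetuity. We apply the same reduction to martingales designed for the problem at hand. In particular, we attach to every target percolation a martingale for which the relevant perpetuity telescopes. The second moment of this martingale is then bounded for any tree and any target.

This leads to two theorems. Theorem \ref{thm:cap} is the capacity bound for all trees and all targets, with the best constant. Theorem \ref{thm:rwre} determines the type of the RWRE on every tree when $\E\log A=0$ and when $\E A\log A<0$, in each case under a moment condition on the upper tail of $A$. For the intermediate laws, those with $\E\log A<0\leq \E A\log A$, we obtain only a necessary condition for transience.

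\section{Target percolation}\label{sec:def}

Denote by $\partial\Gamma$ the set of rays, by $|\xi\wedge\eta|\leq\infty$ the number of edges shared by two rays, and by $\ch(u)$ the set of children of $u$. For a finite measure $\mu$ on $\partial\Gamma$, let $\mu(u)$ be the mass of the rays through $u$. This identifies finite measures with {\it flows}, that is, nonnegative functions satisfying $\mu(u)=\sum_{v\in\ch(u)}\mu(v)$.

A {\it gauge} is a positive nonincreasing sequence $\varphi$ with $\varphi(0)=1$. Put $\varphi(\infty):=\lim_n\varphi(n)$ and $\varphi(-1):=\infty$. The energy of $\mu$ is
\begin{equation}\label{eq:energy}
\cE_\varphi(\mu):=\iint\frac{\mu(\dd\xi)\mu(\dd\eta)}{\varphi(|\xi\wedge\eta|)}
=\sum_{u\in\Gamma}\Big(\frac1{\varphi(|u|)}-\frac1{\varphi(|u|-1)}\Big)\mu(u)^2,
\end{equation}
and the capacity of $\Gamma$ is
\begin{equation}\label{eq:cap}
\Capa_\varphi(\Gamma):=\sup_{\mu(o)=1}\frac1{\cE_\varphi(\mu)}=\sup_{\mu}\big(2\mu(o)-\cE_\varphi(\mu)\big).
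\end{equation}
Note that $\varphi\leq C\varphi'$ implies $\Capa_\varphi(\Gamma)\leq C\Capa_{\varphi'}(\Gamma)$.

Let $(\omega_u)_{u\neq o}$ be i.i.d.\ labels with values in a measurable space $\cX$, and put $\omega(u):=(\omega_{u_1},\ldots,\omega_{u_{|u|}})$. A {\it target} is a sequence $B$ of measurable sets $B_n\subset\cX^n$ such that $B_{n+1}\subset B_n\times\cX$. The root is always {\it open}, a vertex $u\neq o$ is open if $\omega(u)\in B_{|u|}$, and a ray is open if all its vertices are. Set
\[
p(n):=\P\{\text{a given vertex of }\Gamma_n\text{ is open}\},\qquad
\theta_n:=\P\{\text{some vertex of }\Gamma_n\text{ is open}\}.
\]
We assume that $p(n)>0$ for all $n$, so that $p$ is a gauge. By K\"onig's lemma, $\theta_n$ decreases to
\[
\theta:=\P\{\text{there is an open ray}\}.
\]

The model for our first theorem is the following result of Lyons \cite{Lyons92} on independent percolation, see also Chapter 5 of \cite{LPbook}.

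\begin{proposition}\label{prop:lyons}
Give the edge between $u$ and its parent a deterministic resistance $r(u)>0$. Let $\cC$ be the effective conductance from $o$ to infinity, and put $R(u):=1+\sum_{k=1}^{|u|}r(u_k)$. Retain the edges independently, in such a way that each $u$ is connected to $o$ with probability $1/R(u)$. Then
\[
\frac{\cC}{1+\cC}\leq\P\{o\text{ lies in an infinite cluster}\}\leq\frac{2\cC}{1+\cC}.
\]
\end{proposition}

When the $B_n$ are Cartesian products, Lyons' theorem reads $\Capa_p(\Gamma)\leq\theta\leq2\Capa_p(\Gamma)$. It is the upper bound that was extended in \cite{PP95} to arbitrary targets on spherically symmetric trees.

\section{The capacity bound}

\subsection{Main result}

Symmetry of the tree can be dispensed with, but the constant has to change.

\begin{theorem}\label{thm:cap}
For every tree $\Gamma$ and every target $B$,
\begin{equation}\label{eq:main}
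\theta\leq 8\Capa_p(\Gamma).
\end{equation}
The statement is false if $8$ is replaced by any smaller number.
\end{theorem}

\subsection{Auxiliary results}\label{sec:aux}

Fix $n\geq1$. Let $\zeta=(\zeta_k)_{k\geq1}$ be a single sequence of i.i.d.\ labels, which plays the role of the labels on the spine, and let $(\cF_k)$ be its filtration. A function on $\cX^k$ written without an argument is evaluated at $(\zeta_1,\ldots,\zeta_k)$. For such a function $f$, denote by $\bar f$ the function on $\cX^{k-1}$ obtained by integrating out the last label.

Call a family $(h_u)_{|u|\leq n}$ of bounded measurable functions $h_u:\cX^{|u|}\to[0,\infty)$ {\it harmonic} if
\begin{equation}\label{eq:harm}
h_u=\sum_{v\in\ch(u)}\bar h_v,\qquad |u|<n.
\end{equation}
Then
\[
W_k:=\sum_{|u|=k}h_u(\omega(u)),\qquad 0\leq k\leq n,
\]
is an additive martingale of the kind studied in \cite{BK04}, and $\mu(u):=\E h_u$ is a flow on the first $n$ generations.

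Order the children of each vertex. Let $L(u)$ be the set of elder siblings of the vertices $u_1,\ldots,u_{|u|}$. Let $O_k$ be the sum of $\bar h_v\bar h_{v'}$ over all ordered pairs of distinct siblings $v,v'$ in generations $1,\ldots,k$. By \eqref{eq:harm}, the sum of $\E(h_u|\cF_{|v|-1})$ over the descendants $u\in\Gamma_n$ of $v$ is $\bar h_v$. Here and below a vertex counts as its own descendant. Group the pairs of vertices of $\Gamma_n$ according to the siblings at which their ancestral lines separate. Since disjoint subtrees carry independent labels, we get
\begin{equation}\label{eq:second}
\E W_n^2=\E\Big(\sum_{|u|=n}h_u^2+O_n\Big)
=\sum_{|u|=n}\E\Big[h_u\Big(h_u+2\sum_{v\in L(u)}\bar h_v\Big)\Big].
\end{equation}
Up to the factor $W_0$, the last expression is a mean under the size-biased law, with $u$ as the tip of the spine.

In the first lemma we choose $h$ so that the sum over $L(u)$ is a telescoping perpetuity. The spine leads to the leftmost open vertex of $\Gamma_n$, a device borrowed from \cite{BPP95,LPP95}.

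\begin{lemma}\label{lem:left}
There is a harmonic family such that $h_u$ vanishes outside $B_{|u|}$ for $u\neq o$, $h_o=\theta_n$ and $\E W_n^2\leq2\theta_n$.
\end{lemma}

\begin{proof}
Define $q_u:=\1_{B_n}$ for $|u|=n$ and
\[
q_u:=1-\prod_{v\in\ch(u)}(1-\bar q_v),\qquad |u|<n.
\]
Thus $q_u(x)$ is the probability that $u$ has an open descendant in $\Gamma_n$, given $\omega(u)=x$. It vanishes outside $B_{|u|}$, and $q_o=\theta_n$. Put
\[
\Pi_u:=\prod_{v\in L(u)}(1-\bar q_v),\qquad h_u:=\Pi_uq_u.
\]
Since $\Pi_v$ depends only on the first $|v|-1$ labels, $\bar h_v=\Pi_v\bar q_v$. Hence, with $v'$ running over the elder siblings of $v$,
\[
\sum_{v\in\ch(u)}\bar h_v=\Pi_u\sum_{v\in\ch(u)}\bar q_v\prod_{v'}(1-\bar q_{v'})=\Pi_uq_u,
\]
so the family is harmonic.

For $u\in\Gamma_n$, list $L(u)$ as $v^1,v^2,\ldots$, first by generation and then in the order of siblings. Then $L(v^i)=\{v^1,\ldots,v^{i-1}\}$. With $Q_i:=\bar q_{v^i}$ and $M_i:=1-Q_i$,
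\[
\sum_{v\in L(u)}\bar h_v=\sum_iM_1\cdots M_{i-1}Q_i=1-\Pi_u\leq1-h_u.
\]
Now \eqref{eq:second} gives $\E W_n^2\leq2\sum_{|u|=n}\E h_u=2\theta_n$.
\end{proof}

Different subtrees may favor different label sequences, so $\bar h_v$ and $\bar h_{v'}$ may be negatively correlated given that their parent is open. Therefore \eqref{eq:second} cannot be compared with \eqref{eq:energy} term by term. The next lemma compares the totals.

\begin{lemma}\label{lem:hardy}
Let $(h_u)$ be a harmonic family such that $h_u$ vanishes outside $B_{|u|}$ for $u\neq o$. Then $\mu(u)=\E h_u$ satisfies
\[
\sum_{|u|\leq n}\Big(\frac1{p(|u|)}-\frac1{p(|u|-1)}\Big)\mu(u)^2\leq4\E W_n^2.
\]
\end{lemma}

\begin{proof}
We evaluate all the functions at the same sequence $\zeta$ and set
\[
Z_k:=\Big(\sum_{|u|=k}h_u^2+O_k\Big)^{1/2},\qquad 0\leq k\leq n.
\]
By \eqref{eq:second}, $\E Z_n^2=\E W_n^2$. Squaring \eqref{eq:harm} gives, for $k<n$,
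\[
Z_k^2=\sum_{|v|=k+1}\bar h_v^2+O_{k+1}.
\]
The variable $Z_{k+1}$ is the Euclidean norm of the vector $\big((h_v)_{|v|=k+1},O_{k+1}^{1/2}\big)$. As $O_{k+1}$ is $\cF_k$-measurable, $Z_k$ is the norm of the conditional mean of this vector given $\cF_k$. So $(Z_k)$ is a submartingale.

Let $f$ be the nonincreasing function on $(0,1)$ whose distribution under Lebesgue measure is that of $Z_n$. Extend it by $0$ to $[1,\infty)$ and put $G(t):=\int_0^tf(x)\dd x$. The event $H_k:=\{(\zeta_1,\ldots,\zeta_k)\in B_k\}$ belongs to $\cF_k$ and has probability $p(k)$; for $k=0$ we take the sure event. By Jensen's inequality for the norm,
\[
\Big(\sum_{|u|=k}\mu(u)^2\Big)^{1/2}\leq\E\Big(\sum_{|u|=k}h_u^2\Big)^{1/2}\leq\E Z_k\1_{H_k}\leq\E Z_n\1_{H_k}\leq G(p(k)).
\]
Since $G$ is nondecreasing, the sum in the lemma is at most
\[
\sum_{k=0}^n\int_{p(k)}^{p(k-1)}\frac{G(p(k))^2}{t^2}\dd t\leq\int_0^\infty\frac{G(t)^2}{t^2}\dd t\leq4\int_0^\infty f(t)^2\dd t=4\E Z_n^2.
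\]
The last inequality is Hardy's \cite[Theorem 327]{HLP}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cap}}

\begin{proof}[Proof of \eqref{eq:main}]
Assume that $\theta>0$. Take the family of Lemma \ref{lem:left} and put $\mu_n(u):=\E h_u/\theta_n$. This is a unit flow on the first $n$ generations. By Lemma \ref{lem:hardy}, the corresponding sum \eqref{eq:energy} over $|u|\leq n$ is at most $8/\theta_n\leq8/\theta$. A subsequence of $(\mu_n)$ converges at every vertex to a unit flow $\mu$, and $\cE_p(\mu)\leq8/\theta$ by Fatou's lemma.
\end{proof}

\begin{proof}[Proof of optimality]
Say that a pair $(\Gamma,B)$ has height $d$ if all vertices of generations $d,d+1,\ldots$ have one child and $B$ puts no condition on the labels after the $d$th. We describe such pairs up to generation $d$ only. Let $K_*\in[1,8]$ be the supremum of $\theta/\Capa_p(\Gamma)$ over the pairs of finite height. We show that $K_*\geq8$ by building new pairs out of a given one.

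Take a pair $(\Gamma',B')$ of height $d$, with gauge $p'$, percolation probability $\theta'$ and capacity $\gamma$. Put $K:=\theta'/\gamma$. Fix an integer $J\geq1$ and positive numbers $t,f_1,\ldots,f_J$. The construction has two more parameters, a small $\delta\in(0,1)$ and a large integer $M$. Set
\[
\ell_j:=J+1+j(d+1),\qquad N_j:=\big\lceil tf_j/(\gamma\delta^{2j})\big\rceil.
\]

{\it The tree.} Start with a path $o,v_1,\ldots,v_J$. From each $v_j$ grow $N_j$ {\it branches}. A branch consists of a path down to generation $\ell_j$, a copy of $\Gamma'$ rooted at the end of this path, and $M$ separate paths from each last-generation vertex of the copy down to generation $\ell_{J+1}$.

{\it The target.} A label has three independent components: a uniform element of $\{1,\ldots,J\}$, a uniform element of $[0,1]$, and a label for $B'$. The first component of the first label is called the {\it type}. A sequence of type $j$ has to meet two requirements.
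\begin{itemize}
\item Its second components must pass independent tests in generations $j+1,\ell_1,\ldots,\ell_J$. The first test is passed with probability $\delta$. The probability of passing all the tests up to and including generation $\ell_i$ is $\delta^{2i}$ if $i=j$, and $\delta^{2i+1}$ otherwise. These numbers decrease with the generation, so such tests exist.
\item Its third components in generations $\ell_j+1,\ldots,\ell_j+k$ must lie in $B'_k$, for $1\leq k\leq d$.
\end{itemize}
Put $P_j:=(J+1-j)/J$. As $\delta\to0$, the gauge of the new target satisfies
\begin{equation}\label{eq:newgauge}
p(j)\to P_j,\qquad p(\ell_j+k)\sim J^{-1}\delta^{2j}p'(k),\qquad 1\leq j\leq J,\ 0\leq k\leq d.
\end{equation}

{\it The percolation probability.} Given that the type is $j$, the vertex $v_j$ is open and its branches behave independently. The probability that a given one of them contains an open ray tends to $\delta^{2j}\theta'$ as $M\to\infty$. Hence
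\begin{equation}\label{eq:lowtheta}
\liminf_{M\to\infty}\theta\geq\frac1J\sum_{j=1}^J\big(1-e^{-Ktf_j}\big).
\end{equation}

{\it The capacity.} Let $\mu$ be a flow which sends mass $x_j$ into the branches of $v_j$. The vertices $o,v_1,\ldots,v_J$ contribute $\sum_{i,j}x_ix_j/p(i\wedge j)$ to the sum \eqref{eq:energy}. Consider a branch of $v_j$ which has mass $b$. Its vertices up to generation $\ell_j+d$ contribute
\[
\sum_{u,u'}\Big(\frac1{p(|u\wedge u'|)}-\frac1{p(j)}\Big)\mu(u)\mu(u')\geq(1-o(1))\frac{Jb^2}{\gamma\delta^{2j}},
\]
where $u,u'$ run over the last generation of the copy of $\Gamma'$ and $u\wedge u'$ is their last common ancestor. We have used \eqref{eq:newgauge} and the definition of $\gamma$; the term $o(1)$ vanishes as $\delta\to0$, uniformly in $\mu$ and $M$. Put $y_j:=f_j/J$ and $I(x,x'):=\sum_{i,j}x_ix'_j/P_{i\wedge j}$. Summing over the branches and using the Cauchy--Schwarz inequality, we obtain
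\[
\cE_p(\mu)\geq(1-o(1))\Big(I(x,x)+\sum_j\frac{x_j^2}{ty_j}\Big).
\]
The form $I$ is positive semidefinite, so $I(x,x)\geq2tI(x,y)-t^2I(y,y)$. With $z_j:=\sum_iy_i/P_{i\wedge j}$, formula \eqref{eq:cap} yields
\begin{align}
\limsup_{\delta\to0}\,\sup_M\Capa_p(\Gamma)&\leq t^2I(y,y)+\sum_j\sup_{x_j\in\mathbb R}\Big(2x_j(1-tz_j)-\frac{x_j^2}{ty_j}\Big)\notag\\
&=t\sum_jy_j-t^2I(y,y)+t^3\sum_jy_jz_j^2.\label{eq:upcap}
\end{align}

{\it Conclusion.} The new pair has finite height. Therefore the right-hand side of \eqref{eq:lowtheta} is at most $K_*$ times that of \eqref{eq:upcap}. The latter does not depend on $(\Gamma',B')$, so we may let $K\to K_*$. Then use $1-e^{-x}\geq x-x^2/2$, cancel the terms linear in $t$, divide by $t^2$ and let $t\to0$. The result is
\[
K_*\sum_jf_j^2\geq2\sum_{i,j}\frac{f_if_j}{J+1-i\wedge j}.
\]
For $f_j=(J+1-j)^{-1/2}$ this reads
\[
K_*\sum_{a=1}^J\frac1a\geq2\sum_{a,b=1}^J\frac1{\sqrt{ab}\,\max(a,b)}.
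\]
As $J\to\infty$, the two sides are asymptotic to $K_*\log J$ and $8\log J$. Thus $K_*\geq8$.
\end{proof}

\section{Applications to random walks in random environment}

\subsection{Definitions and main result}

Put $X:=\log A$, $X_u:=\log A_u$ and $S(u):=\sum_{k=1}^{|u|}X_{u_k}$, so that the edge above $u$ has conductance $e^{S(u)}$. Let $\cC$ be the effective conductance from $o$ to infinity. The RWRE is transient exactly when $\cC>0$. Changing finitely many $A_u$ changes the conductances by bounded factors. Hence, by Kolmogorov's law, transience has probability $0$ or $1$, and so has the existence of a ray for which \eqref{eq:ray} converges.

Let $(S_n)_{n\geq0}$ be a random walk with $S_0=0$ whose steps $X_1,X_2,\ldots$ are distributed as $X$. Set
\[
R_n:=\sum_{k=0}^ne^{-S_k},\qquad \tau:=\inf\{k\geq1:S_k<0\},\qquad m:=\E A.
\]
In the last part of the theorem we assume that $m<\infty$ and that one of the following conditions holds. Each of them comes with a function $\psi$.
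\begin{itemize}
\item[(A1)] $\E A^2<m$. Put $\psi(t):=t$ and $\kappa:=1$.
\item[(A2)] $\E A^2=m$ and $\E A^2\log^+A<\infty$. Put $\psi(t):=t\log(e+1/t)$, $\psi(0):=0$ and $\kappa:=1$.
\item[(A3)] $\E A^{1+\kappa}=m$ and $\E A^{1+\kappa}\log^+A<\infty$ for some $\kappa\in(0,1)$. Put $\psi(t):=t^\kappa$.
\end{itemize}
By convexity of $t\mapsto\E A^t$, one of these conditions holds whenever $\E A\log A<0$ and $\E A^2\log^+A<\infty$.

\begin{theorem}\label{thm:rwre}
Assume that $\P\{A=1\}<1$.
\begin{enumerate}
\item[(i)] With $p(n):=\E R_n^{-1}$, we have $\E[\cC/(1+\cC)]\leq8\Capa_p(\Gamma)$. In particular, the RWRE is a.s.\ recurrent if $\Capa_p(\Gamma)=0$.
\item[(ii)] Let $\E X=0$ and $\E(X^+)^2<\infty$, and put $\varphi(n):=\P\{\tau>n\}$. Then each of the following properties implies the other three:
\begin{enumerate}
\item[(a)] $\Capa_\varphi(\Gamma)>0$;
\item[(b)] with positive probability, $S$ is nonnegative along some ray;
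\item[(c)] a.s., the perpetuity \eqref{eq:ray} converges along some ray;
\item[(d)] the RWRE is a.s.\ transient.
\end{enumerate}
\item[(iii)] Under (A1), (A2) or (A3), the RWRE is a.s.\ transient if and only if some probability measure $\mu$ on $\partial\Gamma$ satisfies
\begin{equation}\label{eq:nonlinear}
\sum_{u\in\Gamma}\mu(u)\,\psi\big(m^{-|u|}\mu(u)\big)<\infty.
\end{equation}
\end{enumerate}
\end{theorem}

If $X$ is centered with finite variance, then $\sqrt n\,\P\{\tau>n\}$ has a finite positive limit \cite[Sections XII.7 and XVIII.5]{Feller}. Condition (a) then means positive capacity in the gauge $(n+1)^{-1/2}$. In this case the sufficiency of (a) is due to \cite{PP95}, and the new statement is its necessity on every tree. For a spherically symmetric tree the criterion is $\sum_nn^{-1/2}|\Gamma_n|^{-1}<\infty$, with no growth condition. Part (ii) also allows $X^-$ to have infinite variance, and the necessity of (a) uses no second moment at all.

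In part (iii), $\min_{0\leq t\leq1}\E A^t=m<1$, so the case not decided by \cite{LP92} is that of branching number $1/m$. Under (A1), condition \eqref{eq:nonlinear} says that the network of mean conductances $m^{|u|}$ is transient. Under (A3) this is no longer enough. For example, on a spherically symmetric tree with $m^n|\Gamma_n|$ of order $n^a$, the mean network is transient when $a>1$, whereas the RWRE is transient only when $a>1/\kappa$. The same three regimes are known to govern the decay of the conductance on regular and Galton--Watson trees \cite{HS07,Rou}.

From now on, $c$ and $C$ denote positive finite constants which depend only on the law of $A$ and may change from line to line.

\subsection{Spinal decomposition}

We return for a moment to general labels. Let $g_k:\cX^k\to[0,\infty)$ be such that $(g_k)_{k\geq0}$, evaluated at $\zeta$, is a martingale with $g_0=1$. For a probability measure $\mu$ on $\partial\Gamma$, consider the additive martingale
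\[
W_n:=\sum_{|u|=n}\mu(u)g_n(\omega(u)).
\]
Under the size-biased law the spine $\xi$ is drawn from $\mu$, its first $n$ labels have density $g_n$, and the other labels keep their distribution. Given that the labels on $\xi_1,\ldots,\xi_n$ are $\zeta_1,\ldots,\zeta_n$, the mean of $W_n$ is
\begin{equation}\label{eq:star}
W_n^*(\xi):=\sum_{k=0}^{n-1}\big(\mu(\xi_k)-\mu(\xi_{k+1})\big)g_k+\mu(\xi_n)g_n.
\end{equation}
Indeed, a vertex $u\in\Gamma_n$ whose last ancestor on the spine is $\xi_k$ contributes $\mu(u)g_k$. Formula \eqref{eq:star} is the counterpart of the perpetuity representation used in \cite{Lyons97,IM19}. We need the following consequence of it.

\begin{lemma}\label{lem:spine}
For every target $B$, with the convention $0/0=0$,
\[
\theta_n\geq\int\E\Big[\frac{g_n\1_{B_n}}{W_n^*(\xi)}\Big]\mu(\dd\xi).
\]
\end{lemma}

\begin{proof}
The sum $\sum_{|u|=n}\mu(u)g_n(\omega(u))\1_{B_n}(\omega(u))/W_n$ is at most $1$ and vanishes when $\Gamma_n$ has no open vertex. Take expectations, condition the term of $u$ on $\omega(u)$, and apply Jensen's inequality to $1/W_n$.
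\end{proof}

\subsection{Proof of Theorem \ref{thm:rwre}}

\begin{proof}[Proof of part (i)]
Take the labels $\omega_u=(X_u,U_u)$, where the $U_u$ are uniform on $[0,1]$ and all the variables are independent. Consider the target
\begin{equation}\label{eq:ruin}
B_n:=\{U_k\leq R_{k-1}/R_k\text{ for }1\leq k\leq n\}.
\end{equation}
Its gauge is $p(n)=\E R_n^{-1}$. Given the environment, the open vertices form the cluster of $o$ in the percolation of Proposition \ref{prop:lyons} with $r(u)=e^{-S(u)}$. Therefore
\begin{equation}\label{eq:sandwich}
\E\frac{\cC}{1+\cC}\leq\theta\leq2\E\frac{\cC}{1+\cC},
\end{equation}
and Theorem \ref{thm:cap} applies.
\end{proof}

For part (ii), assume that $\E X=0$. Let $V(x)$, $x\geq0$, be the expected number of strict descending ladder heights of $(S_n)$ in $[-x,0]$, counting $S_0$. This renewal function is nondecreasing and subadditive, $V(0)=1$, and
\begin{equation}\label{eq:g}
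g_n:=V(S_n)\1_{\{\tau>n\}}
\end{equation}
is a martingale \cite{BD94}. Variants of the first two estimates below are familiar from critical branching processes in random environment, see \cite{AGKV05}.

\begin{lemma}\label{lem:walk}
Let $\E X=0$. Then $\E R_n^{-1}\leq C\varphi(n)$ and $\E g_nR_n\leq C$ for all $n$. If also $\E(X^+)^2<\infty$, then $\E g_n^2\leq C/\varphi(n)$.
\end{lemma}

\begin{proof}
Note that $\tau<\infty$ a.s. Put $H:=\max_{k<\tau}S_k$ and $\pi(x):=\P\{H\geq x\}$. The strong Markov property at the first passage above $x$ gives
\[
\pi(x+y)\geq\pi(x)\pi(y),\qquad \varphi(n)\geq\pi(x)\P\Big\{\min_{k\leq n}S_k\geq-x\Big\}.
\]
We have $\E H=\infty$. Otherwise the martingale $S_{k\wedge\tau}$ would have an integrable upper bound, and Fatou's lemma would give $\E S_\tau\geq0$. Hence $\pi(x_0)>e^{-x_0}$ for some $x_0>0$. Since $\pi(x)\geq\pi(x_0)^{1+x/x_0}$,
\[
\E R_n^{-1}\leq\E\exp\Big(\min_{k\leq n}S_k\Big)=\int_0^\infty e^{-x}\P\Big\{\min_{k\leq n}S_k\geq-x\Big\}\dd x\leq\varphi(n)\int_0^\infty\frac{e^{-x}}{\pi(x)}\dd x\leq C\varphi(n).
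\]

By time reversal,
\begin{equation}\label{eq:dual}
\P\{S_k\in\dd x,\tau>k\}=\P\Big\{S_k\in\dd x,\ S_k=\max_{j\leq k}S_j\Big\}.
\end{equation}
The sum of these measures over $k\geq0$ is the renewal measure $\mathcal U$ of the weak ascending ladder heights. Both $V(x)$ and $\mathcal U([0,x])$ grow at most linearly, so
\[
\E g_nR_n=\sum_{k=0}^n\E g_ke^{-S_k}\leq\int_{[0,\infty)}e^{-x}V(x)\,\mathcal U(\dd x)<\infty.
\]

For the last estimate, let $n\geq1$ and let $T$ be independent of the walk, with $\P\{T\geq k\}=(n/(n+1))^k$. Put $M_k:=\max_{j\leq k}S_j$ and $M:=M_T$. Decomposing at the last time at which $M$ is attained and using \eqref{eq:dual}, we see that $M$ has the law of $S_T$ given $\tau>T$. Therefore
\[
1=\E g_T=\P\{\tau>T\}\E V(M),\qquad \E g_T^2=\P\{\tau>T\}\E V(M)^2.
\]
The sequence $\E g_k^2$ is nondecreasing, $\varphi$ is nonincreasing, and both $\P\{T\geq n\}$ and $\P\{T\leq n\}$ are at least $1/e$. Thus
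\begin{equation}\label{eq:ratio}
\varphi(n)\E g_n^2\leq e^2\,\P\{\tau>T\}\E g_T^2=e^2\,\frac{\E V(M)^2}{(\E V(M))^2}.
\end{equation}
With $\Delta_k:=M_k-M_{k-1}\leq X_k^+$, we have $M^2=\sum_{k=1}^T(\Delta_k^2+2\Delta_k(M-M_k))$. On $\{T\geq k,\Delta_k>0\}$ the variable $M-M_k$ is a copy of $M$ independent of the past. Hence
\[
\E M^2\leq n\E(X^+)^2+2(\E M)^2<\infty.
\]
On the other hand, the Marcinkiewicz--Zygmund inequality gives
\[
\E M\geq e^{-1}\E S_n^+=(2e)^{-1}\E|S_n|\geq c\,\E\Big(\sum_{k=1}^nX_k^2\Big)^{1/2}\geq c\sqrt n\,\E|X|.
\]
So $\E M^2\leq C(\E M)^2$. Put $a:=\E M/2$. By the Paley--Zygmund inequality, $\E V(M)\geq cV(a)$. By subadditivity, $V(M)\leq(1+M/a)V(a)$, whence $\E V(M)^2\leq CV(a)^2$. The ratio in \eqref{eq:ratio} is therefore bounded.
\end{proof}

\begin{proof}[Proof of part (ii)]
The implication (b)$\Rightarrow$(a) is Theorem \ref{thm:cap} for the target $\{\tau>n\}$. The implication (d)$\Rightarrow$(a) follows from part (i) and the first estimate of Lemma \ref{lem:walk}. A network containing a ray of finite resistance is transient, so (c)$\Rightarrow$(d).

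Assume (a), and take a probability measure $\mu$ with $\cE_\varphi(\mu)<\infty$. We use the martingale \eqref{eq:g} and the target $B_n:=\{\tau>n,R_n\leq b\}$, where $b:=2\sup_n\E g_nR_n<\infty$. By Markov's inequality, $\E g_n\1_{B_n}\geq1/2$. By \eqref{eq:star} and Lemma \ref{lem:walk},
\[
\int\E[g_nW_n^*(\xi)]\mu(\dd\xi)=\iint\E g^2_{\min(|\xi\wedge\eta|,n)}\,\mu(\dd\xi)\mu(\dd\eta)\leq C\cE_\varphi(\mu).
\]
Lemma \ref{lem:spine} and the Cauchy--Schwarz inequality give $\theta_n\geq c/\cE_\varphi(\mu)$ for all $n$. So, with positive probability, there is a ray along which $S\geq0$ and \eqref{eq:ray} converges. This proves (b) and, by the zero-one law, (c).
\end{proof}

We turn to part (iii). Let $\hat A_1,\hat A_2,\ldots$ be i.i.d.\ with law $m^{-1}x\,\P\{A\in\dd x\}$, independent of the environment. The proof is governed by the perpetuity
\[
Y:=1+\hat A_1+\hat A_1\hat A_2+\cdots.
\]
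Under (A1) we have $\E\hat A_1<1$, so $\E Y<\infty$. Under (A2) and (A3) we have $\E\hat A_1^\kappa=1$, $\E\hat A_1^\kappa\log^+\hat A_1<\infty$ and $\P\{\hat A_1=1\}<1$. By the theorem of Kesten \cite{Kesten73} and Goldie \cite{Goldie91}, and that of Grincevi\v{c}ius \cite{Grin75} in the arithmetic case, these conditions imply
\begin{equation}\label{eq:tail}
cy^{-\kappa}\leq\P\{Y>y\}\leq Cy^{-\kappa},\qquad y\geq1.
\end{equation}
Set
\[
s:=\kappa/3,\qquad \rho:=\E\hat A_1^s=m^{-1}\E A^{1+s},\qquad \chi(x):=\psi(x^{1/s}),\qquad \Psi(t):=\E\frac{tY}{1+tY}.
\]
By Jensen's inequality, $\rho<1$ in all three cases.

\begin{lemma}\label{lem:psi}
We have $\E\min(tY,1)\leq C\psi(t)$ for $t>0$, and $\psi'(t)\leq C\Psi'(t)$ for $0<t\leq1$. The function $\chi$ is convex and increasing, $\chi(0)=0$, and $\chi(\lambda x)\leq\lambda^{1/s}\chi(x)$ for $\lambda\geq1$.
\end{lemma}

\begin{proof}
The first bound follows from $\E\min(tY,1)=t\int_0^{1/t}\P\{Y>y\}\dd y$ together with $\E Y<\infty$ or \eqref{eq:tail}. Next,
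\[
\Psi'(t)=\E\frac{Y}{(1+tY)^2}\geq\frac14\E Y\1_{\{Y\leq1/t\}}.
\]
For small $t$ the right-hand side is at least $c$ under (A1). By \eqref{eq:tail}, it is at least $c\log(1/t)$ under (A2) and $ct^{\kappa-1}$ under (A3). This proves the second bound for small $t$. It extends to $(0,1]$ because $\Psi'$ is positive and nonincreasing.

Under (A1) and (A3), $\chi(x)=x^3$. Under (A2), put $z:=1/(1+et)$. Then
\[
\psi'(t)=1-\log(1-z)-z\geq1+z^2/2\geq3z^2/2,\qquad t\psi''(t)=-z^2.
\]
So $t^{2/3}\psi'(t)$ is positive and nondecreasing, which means that $\chi$ is increasing and convex. The last assertion holds because $\psi(t)/t$ is nonincreasing.
\end{proof}

\begin{proof}[Proof of part (iii), sufficiency of \eqref{eq:nonlinear}]
We use the target \eqref{eq:ruin} and
\[
g_n:=m^{-n}e^{S_n}R_n\1_{B_n}.
\]
Integrating out $U_n$ and then $X_n$ shows that $(g_n)$ is a martingale. Under the density $g_n$, the event $B_n$ is certain and $(e^{X_1},\ldots,e^{X_n})$ is distributed as $(\hat A_1,\ldots,\hat A_n)$. So the variables $e^{S_k}R_k$, $k\leq n$, are jointly distributed as
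\[
Y_k:=1+\hat A_k+\hat A_k\hat A_{k-1}+\cdots+\hat A_k\cdots\hat A_1,\qquad k\leq n.
\]
Put $a_k(\xi):=m^{-k}\mu(\xi_k)$. By \eqref{eq:star} and Lemma \ref{lem:spine},
\[
\theta\geq\int\E\Big[\Big(\sum_{k\geq0}a_k(\xi)Y_k\Big)^{-1}\Big]\mu(\dd\xi).
\]
Condition \eqref{eq:nonlinear} gives $\sum_k\psi(a_k(\xi))<\infty$ for $\mu$-almost all $\xi$. Each $Y_k$ is stochastically smaller than $Y$. Hence, for such $\xi$, Lemma \ref{lem:psi} gives $\sum_k\E\min(a_k(\xi)Y_k,1)<\infty$, and so $\sum_ka_k(\xi)Y_k<\infty$ a.s. Thus $\theta>0$. By \eqref{eq:sandwich} and the zero-one law, the RWRE is a.s.\ transient.
\end{proof}

For deterministic concave recursions on trees, a passage to nonlinear capacities was found in \cite{PP10}. In the converse part the recursion is random, and we average it against the law of $Y$.

\begin{proof}[Proof of part (iii), necessity of \eqref{eq:nonlinear}]
Fix $n\geq1$. For $|u|\leq n$, let $e^{S(u)}\cC_u$ be the effective conductance between $u$ and $\Gamma_n$ within the subtree of $u$. Put $\beta_u:=\cC_u/(1+\cC_u)$ and, for $u\neq o$, $D_u:=A_u\beta_u$. Thus $\cC_u=\infty$ and $\beta_u=1$ on $\Gamma_n$. The variable $A_u$ is independent of $\cC_u$, and the series and parallel laws give
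\[
\cC_u=\sum_vD_v,\qquad |u|<n.
\]
Throughout this proof, $v$ runs over $\ch(u)$.

{\it Step 1: a recursion for means.} Put $\Phi(x):=\E(Y+1/x)^{-1}$ for $0<x\leq\infty$. For finite $x$ we have $\Phi(x)=x(1-\Psi(x))$. If $\hat A$ is a copy of $\hat A_1$ independent of $Y$, then $1+\hat AY$ has the law of $Y$. Consequently,
\begin{equation}\label{eq:eigen}
\E\Phi(D_v)=\E\frac{A_v}{1+A_vY+1/\cC_v}=m\E\Phi(\cC_v).
\end{equation}
Let $c_0:=\E Y^{-1}>0$ and $w(u):=c_0^{-1}\E\Phi(\cC_u)$. Since $Y\geq1$, we have $c_0\beta_u\leq\Phi(\cC_u)\leq\beta_u$, so
\begin{equation}\label{eq:w}
0<\E\beta_u\leq w(u)\leq c_0^{-1}\E\beta_u.
\end{equation}
For $|u|<n$, put $w^+(u):=m\sum_vw(v)$ and $\eps(u):=1-w(u)/w^+(u)$. Then $\E\sum_vD_v\leq w^+(u)$, and \eqref{eq:eigen} gives
\begin{equation}\label{eq:loss}
c_0\,\eps(u)w^+(u)=\E\Big(\sum_v\Phi(D_v)-\Phi(\cC_u)\Big)=\E\sum_vD_v\big(\Psi(\cC_u)-\Psi(D_v)\big).
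\end{equation}
In particular, $0\leq\eps(u)<1$. Set $\eps(u):=1$ for $|u|=n$.

Define a unit flow on the first $n$ generations by $\mu(v):=\mu(u)\sigma(v)$, where $\sigma(v):=mw(v)/w^+(u)$. By induction,
\begin{equation}\label{eq:flow}
w(o)m^{-|u|}\mu(u)=\Pi(u)w(u),\qquad\text{where}\quad\Pi(u):=\prod_{k=0}^{|u|-1}(1-\eps(u_k)).
\end{equation}

{\it Step 2: a recursion for moments of order $1+s$.} Put $j(u):=\E\beta_u^{1+s}/w(u)$. By \eqref{eq:w} and Jensen's inequality,
\begin{equation}\label{eq:j}
c_0^{1+s}w(u)^s\leq j(u)\leq1.
\end{equation}
Let $|u|<n$. Since $\beta_u\leq\sum_vD_v$,
\[
\beta_u^{1+s}\leq\sum_vD_v^{1+s}+\sum_vD_v(\beta_u^s-D_v^s)^+.
\]
We have $\E D_v^{1+s}=m\rho\,w(v)j(v)$. Take expectations, divide by $w^+(u)$ and use $j(u)\leq1$ to get
\begin{equation}\label{eq:jrec}
j(u)\leq\rho\sum_v\sigma(v)j(v)+\eta(u)+\eps(u),\qquad \eta(u):=\frac{\E\sum_vD_v(\beta_u^s-D_v^s)^+}{w^+(u)}.
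\end{equation}
The function $\chi$ is superadditive, being convex with $\chi(0)=0$. Also, $\beta_u\leq\min(\cC_u,1)$. So, when $D_v<\beta_u$, Lemma \ref{lem:psi} gives
\[
\chi(\beta_u^s-D_v^s)\leq\psi(\beta_u)-\psi(D_v)\leq C\big(\Psi(\cC_u)-\Psi(D_v)\big).
\]
The weights $D_v/w^+(u)$ have total mean at most $1$. Hence Jensen's inequality and \eqref{eq:loss} yield $\chi(\eta(u))\leq C\eps(u)$. Moreover, $\chi(\eps(u))\leq\chi(1)\eps(u)$.

Now apply $\chi$ to \eqref{eq:jrec}. Convexity and the last assertion of Lemma \ref{lem:psi} give
\begin{align}
\chi(j(u))&\leq\rho\sum_v\sigma(v)\chi(j(v))+(1-\rho)\chi\Big(\frac{\eta(u)+\eps(u)}{1-\rho}\Big)\notag\\
&\leq\rho\sum_v\sigma(v)\chi(j(v))+C\eps(u).\label{eq:chirec}
\end{align}
For $|u|=n$ the final inequality holds with the sum omitted, because $j(u)\leq1=\eps(u)$.

{\it Step 3: summation along the spine.} Put
\[
\Sigma:=\sum_{|u|\leq n}\mu(u)\Pi(u)^s\chi(j(u))<\infty.
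\]
For $0\leq\eps\leq1$ we have $s\eps\leq1-(1-\eps)^s\leq\eps$. The upper bound gives $\Pi(u)^s\leq\Pi(v)^s+\Pi(u)^s\eps(u)$. Multiply \eqref{eq:chirec} by $\mu(u)\Pi(u)^s$, sum over $u$, and use $\chi(j(v))\leq\chi(1)$. This yields
\[
\Sigma\leq\rho\Sigma+C\sum_{|u|\leq n}\mu(u)\Pi(u)^s\eps(u)=\rho\Sigma+C\sum_{|u|=n}\mu(u)\sum_{k=0}^n\Pi(u_k)^s\eps(u_k).
\]
By the lower bound, the inner sum is at most $1/s$ times the telescoping perpetuity
\[
\sum_{k=0}^n\Pi(u_k)^s\big(1-(1-\eps(u_k))^s\big)=1.
\]
Hence $\Sigma\leq C$. By \eqref{eq:flow}, \eqref{eq:j} and Lemma \ref{lem:psi},
\[
\psi\big(w(o)m^{-|u|}\mu(u)\big)=\chi\big(\Pi(u)^sw(u)^s\big)\leq\Pi(u)^s\chi(w(u)^s)\leq C\Pi(u)^s\chi(j(u)).
\]

Suppose now that the RWRE is a.s.\ transient, and put $\alpha:=\E[\cC/(1+\cC)]\in(0,1]$. Since $\cC_o\geq\cC$, we have $w(o)\geq\alpha$ for every $n$. As $\psi(\alpha t)\geq\alpha\psi(t)$, it follows that
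\[
\sum_{|u|\leq n}\mu(u)\psi\big(m^{-|u|}\mu(u)\big)\leq C/\alpha.
\]
Let $n\to\infty$ along a subsequence for which these flows converge at every vertex. By Fatou's lemma, the limiting unit flow satisfies \eqref{eq:nonlinear}.
\end{proof}

\end{document}
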